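\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Nef}[1]{\overline{A(#1)}}
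\newcommand{\Mov}[1]{\overline{M(#1)}}
\newcommand{\Psef}[1]{\overline{B(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[The cone conjecture in arbitrary characteristic]{Fano varieties of index $n-1$ and the cone conjecture in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be an $n$-dimensional Fano variety of index $n-1$ with canonical singularities over an arbitrary field. Let $X$ be the blowup of $Z$ along a finite subscheme of a smooth curve section. We prove both parts of the Morrison--Kawamata cone conjecture for every klt Calabi--Yau pair on $X$ or on a small modification of $X$. In place of the minimal model program, we identify the movable cone of $X$ with the nef cone of a surface and construct the small modifications directly. We also treat quasi-elliptic fibrations in characteristics $2$ and $3$. For the elliptic fibrations studied by Coskun and Prendergast-Smith, we bound the number of small modifications independently of the dimension.
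\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section-introduction}

Let $k$ be a field of any characteristic and let $n\geq 3$. A {\em del Pezzo variety} is a normal projective variety $Z$ of dimension $n$ with canonical singularities such that $-K_Z\sim (n-1)H$ for an ample Cartier divisor $H$. A {\em curve section} of $Z$ is a geometrically integral curve cut out, as a scheme, by $n-1$ members of $|H|$. We prove the Morrison--Kawamata cone conjecture for the blowup $X$ of $Z$ along any finite subscheme $\Gamma$ of a smooth curve section $C$.
\medskip

\noindent{\bf The cone conjecture.} A {\em small $\QQ$-factorial modification} (SQM) of a normal projective variety $X$ is a normal $\QQ$-factorial projective variety $X'$ with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension one. We write $\Nef{X}$, $\Mov{X}$ and $\Psef{X}$ for the nef, closed movable and pseudoeffective cones. A superscript $e$ denotes intersection with the cone spanned by effective divisors. A {\em klt Calabi--Yau pair} is a projective $\QQ$-factorial klt pair $(X,\Delta)$ with $\Delta\geq 0$ and $K_X+\Delta\equiv 0$. Discrepancies are taken over all normal birational models. The groups of automorphisms and pseudo-automorphisms preserving $\Delta$ have images $\Aut^*(X,\Delta)$ and $\PsAut^*(X,\Delta)$ in $\operatorname{GL}(N^1(X))$.

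\begin{conjecture}[\cite{Morrison, Kawamata, Totaro10}]\label{conj}
Let $(X,\Delta)$ be a klt Calabi--Yau pair.
\begin{enumerate}
\item The group $\Aut^*(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef{X}^e$, and finitely many orbits on the faces that correspond to contractions.
\item The group $\PsAut^*(X,\Delta)$ has a rational polyhedral fundamental domain on $\Mov{X}^e$, and finitely many orbits on the cones $\Nef{X'}^e$ of the SQMs $X'$ of $X$.
\end{enumerate}
\end{conjecture}

Coskun and Prendergast-Smith \cite{CP} proved the conjecture for our $X$ when $k$ is algebraically closed of characteristic zero, $Z$ is smooth, and $\Gamma$ is the base locus of a general $(n-1)$-dimensional linear system $V\subset|H|$. Nets of quadrics in $\PP^3$ had been treated in \cite{Prendergast}. In characteristic zero much more is now known. Xu proved the conjecture when $\kappa(-K_X)\geq n-2$ \cite{Xu24}. He also proved it for all rationally connected complex pairs \cite{Xu26}, assuming the existence of good minimal models, a proof of which is announced in \cite{OpenAI}. These arguments rest on the minimal model program in characteristic zero. In positive characteristic the conjecture is known for most surfaces and for abelian varieties; see \cite{BMS} and its references, and \cite{Totaro08} for related examples.
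\smallskip

Our main theorem has no hypothesis on the field. It allows $Z$ to be singular, and $\Gamma$ need not be general, reduced, or a base locus. Let $S$ be the generic surface section of $X$ through $C$, defined in \S\ref{section-surface}.

\begin{theorem}\label{thm-main}
Let $Z$ be a del Pezzo variety over any field, let $C$ be a smooth curve section, and let $X$ be the blowup of $Z$ along a finite subscheme $\Gamma\subset C$. Then Conjecture \ref{conj} holds for every klt Calabi--Yau pair $(X',\Delta)$ such that $X'$ is an SQM of $X$. Such a pair can exist only if
\begin{equation}\label{star}\tag{$*$}
\OO_C(H-\Gamma)\ \text{ has positive degree or is torsion.}
\end{equation}
If \eqref{star} holds, then $X$ has an SQM, and every SQM $X'$ has the following properties.
\begin{enumerate}
\item Restriction to $S$ identifies $\Mov{X'}^e=\Mov{X'}$ with $\Nef{S}$.
\item The cone $\Nef{X'}$ is rational polyhedral and is spanned by semi-ample divisors.
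\end{enumerate}
\end{theorem}

If $Z$ is smooth, we may take $X'=X$. We will see that \eqref{star} makes $-K_X$ semi-ample. When $X$ is smooth and $k$ is infinite, a boundary $\Delta$ is then obtained by adding small multiples of many general pluri-anticanonical divisors. Over $\overline{\FF}_p$, condition \eqref{star} says only that $\deg\Gamma\leq H^n$. For example, the theorem applies there to the blowup of $\PP^3$ at any eight points of a smooth intersection of two quadrics.
\smallskip

In characteristics $2$ and $3$, a linear system with reduced base locus may define a quasi-elliptic fibration. Then no smooth curve section contains $\Gamma$. The next theorem includes this case.

\begin{theorem}\label{thm-system}
Let $k$ be algebraically closed, and let $Z$ be a smooth del Pezzo variety that has a smooth curve section. Let $V\subset|H|$ be any $(n-1)$-dimensional linear system whose base scheme $\Gamma$ is finite and reduced. Then Conjecture \ref{conj} holds for every klt Calabi--Yau pair on $X=\operatorname{Bl}_\Gamma Z$.
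\end{theorem}

By Bertini's Theorem, a smooth curve section exists whenever $H$ is very ample. Our last result strengthens the finiteness statement of \cite{CP} even over the complex numbers.

\begin{theorem}\label{thm-bound}
There is an absolute constant $c_0$ with the following property. Let $Z$ be a del Pezzo variety of any dimension $n\geq3$ over an algebraically closed field. Let $V\subset|H|$ be an $(n-1)$-dimensional linear system with finite base scheme $\Gamma$, such that some $n-1$ members of $V$ cut out a smooth curve. Then $\operatorname{Bl}_\Gamma Z$ has at most $c_0$ SQMs up to isomorphism.
\end{theorem}

We do not prove the conjecture for all rationally connected pairs in positive characteristic. Our method needs curve sections of genus one, and hence index $n-1$.
\smallskip

Let us describe the proof. As in \cite{Kawamata, Totaro10, Prendergast, CP}, the pseudo-automorphisms are translations of a genus one fibration. The difficulty is to produce the SQMs without vanishing theorems or the existence of flips. Blowing up $C$ turns $X$ into a family of surfaces, all containing $C$ as an anticanonical curve. We compare it with a family of blowups of $\PP^2$ over an abelian variety, where the vanishing we need holds in every characteristic. Taking norms, we find that nef classes on $S$ have enough sections on $X$ to force finite generation.
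\smallskip

Several ingredients come from earlier work. Kuznetsov and Prokhorov \cite{KP} describe the class groups and cones of del Pezzo varieties in characteristic zero through a surface section. The cones of particular blowups are computed in \cite{HLTU, LTU, SX}. The family over an abelian variety and its theta bundle belong to the circle of ideas in \cite{Looijenga76, FMW}. Lemma \ref{lemma-good} is a variant of the argument of Matsusaka and Mumford \cite{MM}. Proving finite generation by restriction to a divisor is a standard device, and the passage to SQMs follows Hu and Keel \cite{HK}.
\smallskip

The paper is organized as follows. In \S\ref{section-surface} we introduce $S$, and in \S\ref{section-nef} we describe its nef cone. In \S\ref{section-lifting} we lift nef divisors from $S$ to $X$. In \S\ref{section-sqm} we construct the SQMs. In \S\ref{section-movable} we prove Theorems \ref{thm-main} and \ref{thm-bound}. The quasi-elliptic case of Theorem \ref{thm-system} is treated in \S\ref{appendix}.

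\section{The surface fibration}\label{section-surface}

In this section, we fiber a blowup of $X$ by anticanonical surfaces and show that \eqref{star} is necessary.
\smallskip

Let $t_1,\dots,t_{n-1}\in H^0(Z,H)$ cut out $C$. Since $C$ is smooth, $Z$ is smooth along $C$, and $C$ has genus one by adjunction. At a point of $\Gamma$, the ideal of $\Gamma$ is $(v^e,t_1,\dots,t_{n-1})$, where $v,t_1,\dots,t_{n-1}$ are regular parameters. The charts of the blowup show that the only new singularities of $X$ have the form $v^e=t_iw$. Hence $X$ is normal and canonical. Let $E$ be the exceptional Cartier divisor and put $F=H-E$, so that $-K_X\sim(n-1)F$. The $t_i$ define sections of $F$ that cut out the strict transform of $C$. We identify this curve with $C$. Then $X$ is smooth along $C$ and $F|_C=\OO_C(H-\Gamma)$.
\smallskip

Let $\tX$ be the blowup of $X$ along $C$. The $t_i$ define a morphism
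$$g:\tX\longrightarrow B=\PP^{n-2}.$$
The exceptional divisor is $T=C\times B$, and $G=g^*\OO(1)$ has class $F-T$. Every Weil divisor on $\tX$ is Cartier near $T$. We use the same letter for a divisor class on $X$ and its pullback to $\tX$. Let $L=k(B)$, let $S$ be the generic fiber of $g$, and let $\overline S=S_{\overline L}$. The divisor $T$ cuts out a copy of $C$ on $S$, and $K_S\sim -C$.

\begin{lemma}\label{lemma-fibers}
The geometric fibers of $g$ are irreducible and generically reduced. Every prime divisor on $\tX$ that does not dominate $B$ is the pullback of a prime divisor on $B$. Consequently $\Cl(\tX)=\Cl(X)\oplus\ZZ G$, and restriction $\Cl(X)\to\Cl(S)$ is an isomorphism.
\end{lemma}

\begin{proof}
A geometric fiber is cut out in $X$ by $n-2$ independent combinations of the $t_i$, so its components have dimension at least two. It meets each component $\PP^{n-1}$ of $E$ in a line, so no component lies in $E$. The image in $Z$ of a component meets one further ample divisor through $C$ in positive dimension. Hence it is a surface containing $C$. The fiber is smooth at the generic point of $C$, so it has only one component, which is generically reduced. The other statements follow.
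\end{proof}

\begin{lemma}\label{lemma-rational}
The surface $\overline S$ is rational, has Du Val singularities, and is smooth along $C$.
\end{lemma}

\begin{proof}
Blowing up $\Gamma$ preserves these properties, so we may assume $\Gamma=\emptyset$. Then $C$ is ample on $S$ and $S$ is smooth along $C$. Hence $\overline S$ is a Gorenstein surface with isolated singularities and ample anticanonical class. By \cite[Theorem 2.2]{HW}, such a surface is either rational with Du Val singularities or a cone over an elliptic curve.

Suppose that $\overline S$ is a cone. Then $C$ is a section of its ruling. Over the separable closure $L^s$, the surface $S$ is still canonical. Its singularities are therefore rational and have finite class groups \cite{Kollar, Lipman}, so a fixed multiple $aD$ of every Weil divisor $D$ is Cartier. Let $p$ be the characteristic exponent. The ruling through a point $x\in C(L^s)$ has a $p$-power multiple defined over $L^s$. Take the difference of the rulings through $x$ and $x'$, and restrict it to the exceptional curve of the cone. We find that $ap^e(x-x')\sim0$ for some $e$. This is false when $x-x'$ has large prime order.
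\end{proof}

Let $Y$ be the minimal resolution of $\overline S$. It is a smooth rational surface with $K_Y\sim-C$. Pullback identifies
$$N^1:=\Cl(X)_\RR=\Cl(S)_\RR$$
with the space of Galois-invariant classes in $\Pic(Y)_\RR$ that are orthogonal to the curves contracted by $Y\to\overline S$. Products of two classes in $N^1$ are computed on $Y$. The class $F$ corresponds to $C$.

\begin{lemma}\label{lemma-necessary}
Every SQM $X'$ of $X$ satisfies $N^1(X')=N^1$. If $(X',\Delta)$ is a klt Calabi--Yau pair, then \eqref{star} holds.
\end{lemma}

\begin{proof}
Let $D$ be numerically trivial and $H'$ ample on $X'$. Then $H'+sD$ restricts to a pseudoeffective class on $S$ for every $s\in\RR$. Hence $D=0$ in $N^1$, which proves the first statement.

In particular, $K_{X'}+\Delta\sim_\RR0$. Its crepant transform on $\tX$ is $K_{\tX}+\widetilde\Delta+eT$, where $e<1$ and $\widetilde\Delta\geq0$ does not contain $T$. Thus $\widetilde\Delta|_S\sim_\RR(1-e)C$, and so $C^2\geq0$. If $C^2=0$, then $\widetilde\Delta|_S$ is disjoint from $C$. It follows that $F|_C$ vanishes in $\Pic(C)\otimes\RR$, so it is torsion.
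\end{proof}

From now on we assume \eqref{star}. In particular, $C$ is nef on $Y$.

\section{The nef cone of $S$}\label{section-nef}

In this section, we show that $\Nef{S}$ is rational polyhedral away from $F$ and list its extremal rays.
\smallskip

If $C^2>0$, then $Y$ is a weak del Pezzo surface, so $\Nef{S}$ and $\Psef{S}$ are rational polyhedral. If $C^2=0$ and $F|_C$ has order $\ell$, then $|\ell C|$ is a base-point-free pencil of genus one curves on $Y$. By the Cone Theorem, $\Psef{Y}$ is then spanned by the $(-1)$-curves and the finitely many classes of fiber components.

\begin{lemma}\label{lemma-polyhedral}
Suppose that $C^2=0$. Let $K$ be a rational polytope in $\{D\in N^1: D\cdot F=1\}$. Then the intersections of $\RR_+K+\RR F$ with $\Nef{S}$ and with $\Psef{S}$ are rational polyhedral cones.
\end{lemma}

\begin{proof}
The formula $|x|^2=-x^2$ defines a Euclidean norm on $C^\perp/\RR C$. For classes $D,D'$ of degree one on $C$ we have
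\begin{equation}\label{eq-distance}
2D\cdot D'=D^2+D'^2+|D-D'|^2.
\end{equation}
Intersecting with an ample class shows that the pseudoeffective classes in $K+\RR F$ lie in $K'=K+[-s,\infty)F$ for some integer $s$. The set $K'$ is bounded modulo $F$, and $D^2$ is bounded below on it.

The $(-1)$-curves are distinct modulo $C$. By \eqref{eq-distance}, all but finitely many of them are positive on $K'$. This proves the statement for $\Nef{S}$.

A class $D\in K'$ is pseudoeffective if and only if $D\cdot M\geq0$ for all $M\in\Nef{S}$ with $M\cdot F=1$. Since $M^2\geq 0$, this inequality is automatic by \eqref{eq-distance} unless $M$ lies in $K''+\RR F$, for a suitable rational polytope $K''$. By the previous paragraph, only finitely many rational inequalities remain.
\end{proof}

By the Hodge Index Theorem, a nef class orthogonal to $F$ is a multiple of $F$. So in both cases all extremal rays of $\Nef{S}$ are rational, and every rational nef class is a nonnegative rational combination of finitely many extremal classes.

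\begin{lemma}\label{lemma-rays}
Every extremal ray of $\Nef{S}$ is spanned by a class $M\in\Pic(Y)$ of one of the following types.
\begin{enumerate}
\item[(I)] $M$ is the pullback of $\OO(1)$ by a ruling $Y\to\PP^1$, or by a birational morphism to $\PP^2$ or to a quadric in $\PP^3$.
\item[(II)] $M$ is the pullback of $-K_{Y'}$ by a birational morphism $Y\to Y'$, where $Y'$ is a blowup of $\PP^2$ at $j$ possibly infinitely near points, $1\leq j\leq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be extremal. If $M\cdot C=0$, then $C^2=0$ and $M$ is a multiple of $-K_Y$. This is type (II) with $j=9$. If $M\cdot C>0$ and $M^2=0$, then Riemann--Roch shows that $M$ defines a ruling.

Suppose that $M^2>0$. Let $M'$ be the projection of $F$ to the orthogonal complement of the $M$-trivial curves on $S$. Near $M$ the nef cone is cut out by these curves, so $M\pm\epsilon M'$ are nef for small $\epsilon$. Since $M'\cdot M>0$ and $M$ is extremal, $M'$ is a positive multiple of $M$.

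Contract $M$-trivial $(-1)$-curves on $Y$ until none is left, obtaining $Y\to Y'$. The remaining $M$-trivial curves are $(-2)$-curves. Hence the pullback of $-K_{Y'}$ is orthogonal to all $M$-trivial curves on $Y$, and it differs from $C$ by a combination of them. It therefore equals $M'$. So $Y'$ is a weak del Pezzo surface. If $Y'$ is $\PP^2$, $\FF_0$ or $\FF_2$, we get type (I). Otherwise we get type (II).
\end{proof}

Each $(-1)$-curve meets $C$ once. So these contractions map $C$ isomorphically to its image, and the points blown up lie on that image. We call a birational map $\psi:Y\dashrightarrow\PP^2$ a {\em plane model} if it embeds $C$ as a cubic. In type (II), the morphism $Y\to Y'\to\PP^2$ is a plane model.

In type (I), restriction $H^0(Y,M)\to H^0(C,M)$ is bijective. Moreover, there is a plane model that sends every component of every member of $|M|$ to a point, a line or a conic. To see this, note that a ruling factors through $\FF_0$, $\FF_1$ or $\FF_2$. We contract $\FF_1$ to $\PP^2$, and we project a quadric from a point of $C$. If $C^2=0$, we may project from a point that is blown up in $Y$, so that $\psi$ is a morphism.

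\section{Lifting nef divisors to $X$}\label{section-lifting}

In this section, we show that nef classes on $S$ are movable on $X$ and have no stable base points on $C$.
\smallskip

Let $\psi$ be a plane model, defined over a finite extension $L'$ of $L$. We enlarge $L'$ whenever necessary. Let $B'$ be the normalization of $B$ in $L'$, and let $\tX'=\tX\times_BB'$. Let $\kappa$ be a codimension-one point of $B'$ with local ring $R$, and let $\xi\in\tX'$ be the generic point of $C_\kappa$. The line bundle $\psi^*\OO(1)|_C$ extends to $C_R$. We use an $R$-basis of its sections as coordinates, so that $\psi|_C$ extends to an embedding $C_R\subset\PP^2_R$. Let $\zeta\in\PP^2_\kappa$ be the generic point of the image of $C_\kappa$.

\begin{lemma}\label{lemma-good}
The rational map $\psi:\tX\times_B\Spec R\dashrightarrow\PP^2_R$ is defined at $\xi$ and sends $\xi$ to $\zeta$. In particular, if a curve on $S_{L'}$ has $\xi$ in its closure, then its image has $\zeta$ in its closure.
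\end{lemma}

\begin{proof}
Since $g$ is smooth along $T$, the local ring at $\xi$ is regular of dimension two. Resolve $\psi$ on its spectrum by blowing up closed points. The fiber over $\xi$ is connected, and its components are projective lines over finite extensions of $\kappa(C)$. The strict transform of $C_R$ meets this fiber in a point that maps to $\zeta$.

Suppose that a component contains a point mapping to $\zeta$. Its generic point then maps either to $\zeta$ or to the generic point of $\PP^2_\kappa$. In the second case the two discrete valuation rings coincide, because $\psi$ is birational. Then $\kappa(C)$ lies in a purely transcendental extension of $\kappa$, which is impossible. So the component maps into the genus one curve $C_\kappa$, and is therefore contracted to $\zeta$. By connectedness, the whole fiber maps to $\zeta$. Hence $\psi$ is defined at $\xi$.
\end{proof}

Next we construct a parameter space for the surfaces $Y'$ of type (II). We work over $\overline k$, choose an origin $o\in C$, and embed $C$ in $\PP^2$ by $|3o|$. Let $1\leq j\leq9$ and $d=9-j$. Let $\cN=\OO_C((d-1)o+\nu)$ be a line bundle of degree $d$, which we require to be torsion if $d=0$. Put
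$$A=\Big\{(q,x_1,\dots,x_j)\in C^{j+1} : dq-\sum x_i=\nu\Big\},$$
with the additional condition $q=o$ if $d=0$. Then $A$ is isomorphic to a power of $C$. Embed $C\times A$ in $\PP^2\times A$ by $c\mapsto c-q$. Blow up the sections $x_1,\dots,x_j$ in turn, each on the strict transform of the cubic. We obtain a smooth family $\cY\to A$ containing a divisor $\cT\cong C\times A$.

\begin{lemma}\label{lemma-universal}
There is an ample line bundle $\Theta$ on $A$ such that $\cL=\OO_\cY(\cT)\otimes\Theta$ is semi-ample and $\cL|_\cT$ is the pullback of $\cN$.
\end{lemma}

\begin{proof}
The normal bundle of $\cT$ is given by nine times the graph of $q$ minus the graphs of the $q+x_i$. On every fiber over $A$ it is isomorphic to $\cN$. By the seesaw principle it equals $\cN\boxtimes\Theta^{-1}$ for some $\Theta$.

For a morphism $\phi:A\to C$, write $[\phi]$ for the numerical class of $\phi^*\OO(o)$. By the theorem of the cube, this is a quadratic function of $\phi$ modulo constants. Restricting to $\{o\}\times A$ and using $\sum x_i=dq-\nu$, we get
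$$\Theta\equiv\sum[q+x_i]-9[q]\equiv d[q]+\sum[x_i].$$
Hence $\Theta$ is ample.

Let $a=2$ if $d>0$, and let $a$ be the order of $\cN$ if $d=0$. Ample line bundles on $A$ have no higher cohomology, so $H^1(\cY,\Theta^a)=0$. For $0<i<a$ we have $H^1(C,\cN^i)=0$, so $H^1(\cT,\cN^i\boxtimes\Theta^{a-i})=0$ by the K\"unneth formula. By induction on $i$,
$$H^1(\cY,\OO(i\cT)\otimes\Theta^a)=0\qquad(0\leq i<a).$$
Thus $H^0(\cY,\cL^a)\to H^0(C,\cN^a)$ is surjective, and $\cL^a$ has no base points on $\cT$. Since $\Theta$ is ample, the stable base locus of $\cL$ lies in $\cT$. It is therefore empty.
\end{proof}

\begin{proposition}\label{prop-lifting}
Let $M\in\Nef{S}$ be rational. Then the stable base locus of $M$ on $X$ is disjoint from $C$ and contains no divisor.
\end{proposition}

\begin{proof}
We may assume that $M$ has type (I) or (II). A power of $M|_C$ is defined over $k$, so $M|_C$ is defined over $\overline k$. Fix a closed point $c\in C$ and a curve $N\neq C$ on $S$. We first find a divisor $D_Y\in|aM|$ on $Y$, for some $a>0$, with the following properties.
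\begin{enumerate}
\item[(a)] It cuts out on $C$ a divisor $D_0$ defined over $\overline k$, which contains no point over $c$.
\item[(b)] It contains no curve dominating $N$.
\item[(c)] The closure in $\tX'$ of its image in $S_{L'}$ contains none of the points $\xi$.
\end{enumerate}

In type (I), the system $|M|$ is base-point-free and restricts isomorphically to $|M|_C|$. A general $D_0$ over $\overline k$ thus determines a member satisfying (a) and (b). Its components map to points, lines or conics under a plane model. These cannot specialize to a curve containing an integral cubic, so (c) follows from Lemma \ref{lemma-good}.

In type (II), take $\cN=M|_C$. In suitable coordinates the plane model restricts on $C$ to translation by $-q$, for some $q\in C(\overline L)$. The points blown up then determine $\alpha\in A(\overline L)$ with $Y'=\cY_\alpha$. Let $\cD$ be a general member over $\overline k$ of a base-point-free system $|\cL^a|$, so that $\cD\cap\cT=D_0\times A$. Its pullback $D_Y$ satisfies (a) and (b). (If $d=0$, our two identifications of $C$ with the cubic differ by a translation. This is harmless, since $D_0$ is empty.) For each $\kappa$, the point $\alpha$ extends to $\Spec R\to A$. The morphism $\cY_R\to\PP^2_R$ is an isomorphism near $\zeta$, and $\cD_R$ does not contain $\zeta$. So (c) again follows from Lemma \ref{lemma-good}.
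\smallskip

Push the closure in (c) forward by the finite map $\tX'\to\tX$. We get an effective divisor $\tD$ of class $a[L':L]M+bG$, for some $b$. By (c), the intersection $\tD\cap T$ has no component of the form $C\times B_1$ with $B_1\subset B$ a divisor. So all its components dominate $B$, and by (a) it is disjoint from $\{c\}\times B$. On this subvariety $M$ is trivial and $G$ is ample, so $b=0$. Hence $\tD$ is the pullback of a divisor on $X$ whose class is a multiple of $M$. That divisor contains neither $c$ nor the closure of $N$. Finally, by Lemma \ref{lemma-fibers}, any prime divisor of $X$ that does not come from a curve on $S$ contains $C$.
\end{proof}

\begin{corollary}\label{cor-movable}
The movable classes on $X$ span the closed cone $\Nef{S}$. The divisor $F$ is semi-ample.
\end{corollary}

\begin{proof}
A linear system without fixed components on $X$ restricts to a system on $S$ whose only possible fixed component is the nef curve $C$. So its class is nef on $S$. The converse is Proposition \ref{prop-lifting}. The stable base locus of $F$ is both contained in $C$ and disjoint from it.
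\end{proof}

Let $N$ be an effective divisor on $S$ not containing $C$, and let $\tN$ be its closure in $\tX$. Regard the class of $N$ as an element of $\Cl(X)$, and define an integer $\delta(N)$ by
$$\tN\sim N+\delta(N)G.$$
Restriction to $T$ shows that $\delta(N)\geq0$. The next lemma is needed only for Theorems \ref{thm-system} and \ref{thm-bound}.

\begin{lemma}\label{lemma-delta}
Suppose that $C(k)\neq\emptyset$.
\begin{enumerate}
\item Every class in $\Pic(Y)\cap N^1$ comes from $\Pic(S)$.
\item Let $M\in N^1$ be the pullback of $-K_{Y'}$ by a birational morphism from $Y$ to a smooth surface $Y'$. Then $M-F$ is the class of a unique effective divisor $N$ on $S$, and $\delta(N)\in\{0,1\}$. If $M$ has type {\rm (II)} and $\delta(N)=1$, then the point $\alpha$ is defined over $\overline k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class as in (1) descends to a Galois-invariant line bundle on $\overline S$. The Picard scheme of $S$ is \'etale because $H^1(S,\OO_S)=0$, and $S$ has a rational point. So the line bundle descends to $S$. In (2), the class $M-C$ is effective and exceptional over $Y'$, which gives the existence and uniqueness of $N$.

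We now find a function $\phi$ on $Y$ with divisor $a(C+N)-D_Y$ that is regular at every $\xi$. Here $D_Y\in|aM|$ is a divisor satisfying (a) and (c) above. In type (II), take $a$ such that $\cL^a$ is base-point-free and $\Theta^a$ is very ample. Choose $\theta\in|\Theta^a|$ over $\overline k$ not containing $\alpha$. We pull back the function on $\cY$ with divisor $a\cT+\theta-\cD$.

Otherwise $M$ is three times or twice a class of type (I), which maps $Y$ to $\PP^2$ or to a quadric in $\PP^3$. Choose coordinates in which the embedding of $C$ is defined over $\overline k$. A ratio of linear forms over $\overline k$ has no horizontal zero or pole through $\xi$, and its restriction to $C_R$ is a unit at $\xi$. So it is a unit at $\xi$. Take a cubic or quadratic form over $\overline k$ that vanishes on $C$ but not on $Y$. Dividing it by a power of a linear form gives $\phi$.

The norm of $\phi$ from $L'$ to $L$ has no poles along divisors pulled back from $B$. With $e=[L':L]$, its divisor is $ae(T+\tN)-\tD+g^*B_1$ for some effective $B_1$. Taking classes gives
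$$ae(\delta(N)-1)+\deg B_1=0.$$
Hence $\delta(N)\leq1$. If equality holds in type (II), then the pullback to $B'$ of every such $\theta$ is zero. Since $\Theta^a$ is very ample, the map $B'\dashrightarrow A$ is constant.
\end{proof}

\section{Small modifications of $X$}\label{section-sqm}

In this section, we prove that certain section rings are finitely generated and use them to construct SQMs.
\smallskip

Let $\Sigma\subset\Psef{S}$ be a rational polyhedral cone such that $\Sigma=(\Sigma+\RR F)\cap\Psef{S}$. Choose a group $\Lambda$ of Weil divisors on $\tX$ that contains $T$ and maps isomorphically to a full lattice in $\Cl(\tX)_\RR=N^1\oplus\RR G$. Put
$$\cR=\bigoplus_{D\in\Lambda\cap(\Sigma+\RR G)}H^0(\tX,D).$$

\begin{proposition}\label{prop-fg}
The ring $\cR$ is a finite module over a subalgebra generated by finitely many homogeneous elements. The rays spanned by their degrees can be chosen to depend only on $\Sigma$, $F$, the intersection form, and the rays $\RR_+\tN$ for the negative curves $N$ on $S$.
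\end{proposition}

\begin{proof}
Let $\tau\in\cR$ be the section defining $T$. If a nonzero section of degree $D$ vanishes on $T$, then $D-T\in\Sigma+\RR G$ by our assumption on $\Sigma$. Hence $\overline\cR=\cR/\tau\cR$ is a subring of the domain $\bigoplus H^0(T,D|_T)$. We will show that $\overline\cR$ is finite over the subalgebra generated in finitely many degrees $D_a$. Induction on the degree with respect to an ample divisor then shows that $\cR$ is finite over the subalgebra generated by $\tau$ and the spaces $H^0(\tX,D_a)$.
\smallskip

The negative part of the Zariski decomposition on $S$ is subadditive. So for classes in $\Sigma$ it is supported on finitely many curves $N_i$, all different from $C$. The classes with a given support are described by finitely many rational linear conditions: the coefficients of the negative part are nonnegative, and the positive part is nonnegative on every $N_i$. Thus $\Sigma$ is a finite union of rational polyhedral cones on which the Zariski decomposition is linear. Over each of them we can write
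$$D=P(D)+\sum a_i(D)\tN_i+b(D)G,$$
where $P(D)\in\Nef{S}$, the $a_i(D)$ are nonnegative, and $P$, $a_i$, $b$ are rational linear functions.

Every section of $D$ vanishes along $\tN_i$ to order at least $a_i(D)$. The class $P(D)+b(D)G$ restricts on $T$ to $P(D)|_C\boxtimes\OO(b(D))$. Hence $\overline\cR_D=0$ unless $b(D)\geq0$. Subdivide the regions $b\geq0$ into finitely many rational simplicial cones. It suffices to treat the part $\overline\cR_\sigma$ with degrees in one such cone $\sigma$.
\smallskip

Let $D_1,\dots,D_s$ be sufficiently divisible generators of $\sigma$, and put $Q_a=D_a-\sum_i a_i(D_a)\tN_i$. By Proposition \ref{prop-lifting}, $|Q_a|$ has no base points on $T$. Let $\overline\cR'$ be the part of $\overline\cR$ with degrees $\sum u_aD_a$, where $u_a\in\ZZ_{\geq0}$. Dividing by the equations of the $\tN_i$ embeds $\overline\cR'$ in
$$\bigoplus_u H^0\Big(T,\sum u_aQ_a|_T\Big).$$
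The section ring of finitely many line bundles on a projective variety is finite over the subalgebra generated by base-point-free subsystems of them. So this ring, and hence $\overline\cR'$, is finite over the subalgebra generated by the images of the $H^0(\tX,Q_a)$.

Finally, decompose $\overline\cR_\sigma$ according to the finitely many classes of degrees modulo $\sum\ZZ D_a$. Each nonzero summand embeds in $\overline\cR'$ as a module, by multiplication with a power of one of its homogeneous elements. Hence $\overline\cR_\sigma$ is finite over $\overline\cR'$.
\end{proof}

The next step is the variation of GIT argument of \cite{HK}. We include it to show that it works over any field.

\begin{proposition}\label{prop-chambers}
Let $\Pi\subset\Sigma$ be a full-dimensional rational polyhedral cone spanned by movable classes on $X$. Then $\Pi$ is a finite union of full-dimensional rational polyhedral cones $\Pi_a$, each spanned by semi-ample divisors on an SQM $X_a$ of $X$.
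\end{proposition}

\begin{proof}
Let $s_1,\dots,s_r$ be the homogeneous elements given by Proposition \ref{prop-fg}. For $I\subset\{1,\dots,r\}$, let $\sigma_I$ be the cone spanned by the degrees of the $s_i$ with $i\in I$. Cut $\Pi$ by rational hyperplanes into cones $\Pi_a$ whose interiors are contained in, or disjoint from, each $\sigma_I$.

Let $D$ be a sufficiently divisible class in the interior of $\Pi_a$. The normal projective variety $\Proj\bigoplus_uH^0(X,uD)$ is covered by the charts $\Spec\cR[1/s]_0$, where $s$ runs over the monomials in the $s_i$ whose degree is a positive multiple of $D$. Such a chart depends only on the set $I$ of variables in $s$. A set $I$ occurs exactly when $D$ lies in the relative interior of $\sigma_I$, and this condition does not depend on $D$. So we obtain a single variety $X_a$.

The class $D$ is the sum of an ample class and a movable class, so $X\dashrightarrow X_a$ is an open immersion in codimension one. Suppose that a prime divisor $E'$ on $X_a$ were exceptional over $X$. For large divisible $u$, every section of $\OO_{X_a}(u)(E')$ would give a section of $uD$ on $X$, and hence would be a section of $\OO_{X_a}(u)$. This contradicts the global generation of $\OO_{X_a}(u)(E')$. Therefore $X\dashrightarrow X_a$ is an isomorphism in codimension one. The classes $D$ are ample on $X_a$ and span $N^1$, so $X_a$ is $\QQ$-factorial.

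Let $D'\in\Pi_a$ be rational. For each monomial $s$ as above, there is a monomial $s'$ in the variables of $s$ whose degree is a positive multiple of $D'$. The divisors of the $s$ have no common point on $X_a$, so neither do those of the $s'$. Hence $D'$ is semi-ample.
\end{proof}

\section{The movable cone}\label{section-movable}

In this section, we construct the pseudo-automorphisms and prove Theorems \ref{thm-main} and \ref{thm-bound}.
\smallskip

Suppose first that $C^2=0$. Let $f:X\to P$ be the fibration defined by the semi-ample divisor $F$. The field $k(P)$ contains $L$, and is the function field of the base of the genus one fibration on $S$. Thus $\dim P=n-1$, and the two fibrations have the same generic fiber $X_\eta$. This curve is smooth, since rational curves cannot specialize to a multiple of $C$.

By Lemma \ref{lemma-fibers}, an $f$-vertical prime divisor is either the closure of a fiber component on $S$ or the zero locus of a form in the $t_i$. In both cases it dominates a divisor of $P$. Let $W\subset N^1$ be the orthogonal complement of the fiber components on $S$. It contains $F$.

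\begin{lemma}\label{lemma-translations}
There is a group $J$ of pseudo-automorphisms of $X$ that fix every $f$-vertical prime divisor, with the following property. Each $\gamma\in J$ acts on $N^1$ by
\begin{equation}\label{eq-action}
\gamma(D)\equiv D+(D\cdot F)x_\gamma\pmod{\RR F},
\end{equation}
and the vectors $x_\gamma$ form a full lattice in $W/\RR F$.
\end{lemma}

\begin{proof}
Let $z\in P$ have codimension one. The surface $X\times_P\Spec\OO_{P,z}$ has canonical singularities and trivial canonical class. So its minimal resolution is the minimal regular model of $X_\eta$, and $\Pic^0(X_\eta)$ acts on this model by translations. Only finitely many of these models have a reducible special fiber. Hence a subgroup of finite index fixes every component of every special fiber. This subgroup acts on $X$ by pseudo-automorphisms that fix all vertical prime divisors.

Let $J$ consist of the elements of this subgroup that are restrictions of divisors $x$ with class in $W$. For the translation $\gamma$ by $x$, the class $\gamma(D)-D-\deg(D|_{X_\eta})x$ is trivial on $X_\eta$, so it is vertical. The action on the regular models shows that it is orthogonal to all fiber components on $S$. By Zariski's Lemma it is a multiple of $F$. Finally, $\deg(D|_{X_\eta})$ is a fixed positive multiple of $D\cdot F$.
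\end{proof}

If $C^2>0$, we let $J$ be the trivial group.

\begin{proposition}\label{prop-covering}
There are finitely many full-dimensional rational polyhedral cones $\Pi_a$, each spanned by semi-ample divisors on an SQM $X_a$, whose $J$-translates cover $\Nef{S}$.
\end{proposition}

\begin{proof}
If $C^2>0$, apply Proposition \ref{prop-chambers} to $\Pi=\Nef{S}$ and $\Sigma=\Psef{S}$.

Suppose that $C^2=0$. The nef classes with $D\cdot F=1$ have bounded degree on the fiber components, so they form a bounded set modulo $W$. By Lemma \ref{lemma-translations}, there is a full-dimensional rational polytope $K\subset\{D\cdot F=1\}$ such that each of them has a translate in $K+\RR F$. Put
$$\Pi=(\RR_+K+\RR F)\cap\Nef{S},\qquad\Sigma=(\RR_+K+\RR F)\cap\Psef{S}.$$
These cones are rational polyhedral by Lemma \ref{lemma-polyhedral}. By Corollary \ref{cor-movable}, the group $J$ preserves $\Nef{S}$. Hence $J\cdot\Pi=\Nef{S}$, and we apply Proposition \ref{prop-chambers}.
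\end{proof}

\begin{proposition}\label{prop-nefcones}
The nef cone of every SQM $X'$ of $X$ is a finite union of cones $\gamma\Pi_a$ with $\gamma\in J$.
\end{proposition}

\begin{proof}
If the interior of $\gamma\Pi_a$ meets the ample cone of $X'$, then the corresponding SQM is $X'$, and $\gamma\Pi_a\subset\Nef{X'}$. The countably many other translates meet the ample cone in a set of measure zero. So it suffices to show that $\Nef{X'}$ contains at most one translate of each $\Pi_a$.

If not, some $\gamma\in J$ acts nontrivially on $N^1$ and takes an ample class on $X'$ to an ample class. Then $\gamma$ is an automorphism of $X'$. Choose an ample class $D$ with $v=\gamma(D)-D\neq0$. By \eqref{eq-action}, $\gamma(v)-v=cF$ for some $c$. Hence for all $i\in\ZZ$,
$$\gamma^i(D)=D+iv+\tfrac12 i(i-1)cF.$$
These classes are all ample, so $c>0$ and $F$ is nef on $X'$. Since $F$ has Iitaka dimension $n-1$, we have $F^{n-1}\cdot D>0$ on $X'$. Now consider the equality of intersection numbers
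$$\gamma^i(D)^{n-1}\cdot D=D^{n-1}\cdot\gamma^{-i}(D).$$
The left side has degree $2(n-1)\geq4$ in $i$, and the right side has degree at most $2$. This is a contradiction.
\end{proof}

We use the following result of Looijenga \cite[Proposition-Definition 4.1 and Application 4.14]{Looijenga14}. Let a group of lattice automorphisms preserve an open convex cone containing no line. Suppose that the translates of a rational polyhedral subcone of its closure cover the open cone. Then the group has a rational polyhedral fundamental domain on the convex hull of the rational points of the closure.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Condition \eqref{star} is necessary by Lemma \ref{lemma-necessary}. If it holds, then SQMs exist by Proposition \ref{prop-covering}. Statements (1) and (2) follow from Corollary \ref{cor-movable} and Proposition \ref{prop-nefcones}.

Let $(X',\Delta)$ be a klt Calabi--Yau pair. The cone $\Nef{X'}^e=\Nef{X'}$ is rational polyhedral, so Looijenga's result gives part (1) of Conjecture \ref{conj}. If $C^2=0$, then $\Delta$ is $f$-vertical, since its class is $(n-1)F$. So in all cases $J\subset\PsAut(X',\Delta)$. By Proposition \ref{prop-nefcones}, the nef cone of any SQM is a $J$-translate of some $\Nef{X_a}$. The $\Pi_a$ span a rational polyhedral subcone of $\Mov{X'}^e$ whose translates cover $\Mov{X'}^e$. Looijenga's result now gives part (2).
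\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Here $f$ is the morphism to $\PP^{n-1}$ defined by $V$, and $C$ is a smooth fiber. Every SQM is isomorphic to some $X_a$. So it suffices to show that the data used to construct the cones $\Pi_a$ fall into finitely many isomorphism types.

A point of $\Gamma$ gives a Galois-invariant section $O$ of $Y\to\PP^1$, and $\Pic(Y)=\langle O,C\rangle\oplus E_8$. The Galois group acts through the finite group of isometries of $E_8$. Each $(-2)$-curve is a root in $C^\perp$ of degree $0$ or $1$ on $O$, and there are finitely many such roots. The Galois action and the set of contracted $(-2)$-curves determine $N^1$. The set of all $(-2)$-curves determines $\Nef{Y}$. So there are finitely many possibilities for $N^1$, $W$, $\Nef{S}$, $\Psef{S}$ and the rays of the negative curves.

The fibers of the minimal regular models in Lemma \ref{lemma-translations} have at most nine components, since the reducible ones appear on $Y$. By Lemma \ref{lemma-delta}(1), the vectors $x_\gamma$ include $9!\,(\Pic(Y)\cap W)$. Thus $K$ can be chosen in terms of the data above.

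It remains to consider the rays $\RR_+\tN$ for the finitely many negative curves $N$ used in Proposition \ref{prop-fg}. If $N$ is a fiber component, then $\tN$ lies over the discriminant of $f$, so $\delta(N)=0$. Otherwise, let $M$ be the projection of $F$ to $N^\perp$. It is nef and big. As in the proof of Lemma \ref{lemma-rays}, it is the pullback of $-K_{Y'}$ for some $Y'$. By Lemma \ref{lemma-delta}(2), the ray $\RR_+\tN$ is spanned by $M-F$ or by $M-F+G$. This leaves finitely many possibilities.
\end{proof}

\section{Appendix: Quasi-elliptic fibrations}\label{appendix}

In this appendix, we prove Theorem \ref{thm-system}. The system $V$ defines a flat morphism $f:X\to\PP^{n-1}$ with a section. If its general fiber is smooth, then Theorem \ref{thm-main} applies. Otherwise the generic fiber $X_\eta$ is a regular, geometrically integral, nonsmooth curve of arithmetic genus one. So a general fiber $C$ is a cuspidal rational curve.
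\smallskip

Define $\tX$, $T$ and $S$ using this $C$. The variety $\tX$ is a local complete intersection that is smooth in codimension one, so it is normal. Its Weil divisors are Cartier, because $X$ is smooth and $T$ is a prime Cartier divisor. At the cusp, the image of $df$ is a hyperplane. The generic line through $f(C)$ is transverse to it, so $\overline S$ is smooth along $C$. Lemmas \ref{lemma-fibers} and \ref{lemma-rational} therefore remain true; an elliptic cone is now excluded because $C$ is rational. So do Lemma \ref{lemma-polyhedral} and the first statement of Lemma \ref{lemma-necessary}. The proof of Lemma \ref{lemma-good} fails, and we replace Proposition \ref{prop-lifting} by the following claim.

\begin{claim}\label{claim}
The stable base locus on $X$ of every rational class in $\Nef{S}$ is disjoint from $C$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm-system}, assuming the claim]
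The group $\Pic^0(X_\eta)$ embeds in the additive group of a field of positive characteristic, so it is torsion. Hence $W=\RR F$, and the nef classes with $D\cdot F=1$ are bounded modulo $F$. By Lemma \ref{lemma-polyhedral}, the cone $\Nef{S}$ is rational polyhedral, and so is its dual $\Psef{S}$.

The proof of Proposition \ref{prop-fg} uses only the part of Proposition \ref{prop-lifting} stated in the claim. Thus $\cR$ is finitely generated for $\Sigma=\Psef{S}$. Fix homogeneous generators. A rational class is movable if and only if, for each prime divisor of $X$, it lies in the cone spanned by the degrees of the generators not vanishing on that divisor. So the movable cone is rational polyhedral. By Proposition \ref{prop-chambers}, there are finitely many SQMs, and their nef cones are spanned by finitely many semi-ample divisors. Looijenga's result gives both parts of Conjecture \ref{conj}.
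\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
We deform $C$ to a smooth curve. The divisors of $B$ where Lemma \ref{lemma-good} might fail then have codimension two in the total base, so they do not affect the norm construction.

Let $t_0,\dots,t_{n-1}$ span $V$, with $t_1,\dots,t_{n-1}$ cutting out $C$. Let $t_1',\dots,t_{n-1}'$ cut out a smooth curve section. Over $\fo=k[[u]]$, replace $t_i$ by $t_i+ut_i'$ for $i\geq1$. The base points deform to sections. Blowing them up gives a smooth family $\cX$ over $\fo$ and a flat morphism $f:\cX\to\PP^{n-1}_\fo$. The preimage $\cC$ of the section $b=(1:0:\dots:0)$ has special fiber $C$ and smooth generic fiber.

Let $k_1=k((u))$. The results of \S\S\ref{section-surface}--\ref{section-lifting} apply to $\cX_{k_1}$; call the resulting surfaces $S_1$ and $Y_1$. Every line bundle on $X$ or on $\cX_{k_1}$ extends to $\cX$, and a class that is nef on $S$ is nef on $S_1$. Let $M\neq F$ be an extremal class of $\Nef{S_1}$ as in Lemma \ref{lemma-rays}. By Lemma \ref{lemma-delta}(1), it is a line bundle on $\cX$. It suffices to find, for each closed point $c\in C$, a section of a multiple of $M$ on $\cX$ that is nonzero at $c$.

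We repeat the constructions of \S\ref{section-lifting} over $B_\fo$. Lemma \ref{lemma-good} applies to the codimension-one points $\kappa$ of $B'$ in the generic fiber. The remaining $\kappa$ lie over the generic point of $B_k$.
\smallskip

\noindent{\bf Step 1: the remaining points $\kappa$.} Let $\psi:Y_1\to\PP^2$ be any birational morphism, with line class $h$. We show that $h$ extends to a line bundle on $\cC_R$, that the points blown up extend to sections of the smooth locus of $\cC_R$, and that the conclusion of Lemma \ref{lemma-good} holds.

These properties can be checked after extending $R$, so let $R$ be complete with algebraically closed residue field. Both geometric fibers of our surface over $R$ have Du Val singularities. By Artin's theorem \cite{Artin}, such a family has a simultaneous minimal resolution after a finite extension of $R$. Its special fiber is a blowup of $\PP^2$ at nine points. Since $(-1)$-curves and their contractions deform, we obtain one morphism $\psi_0$ with the required properties.

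Write $h=ah_0-\sum m_ie_i$ in the basis given by $\psi_0$, ordered so that $m_1\geq m_2\geq\cdots$. Let $p_i$ be the corresponding sections of $\cC_R$. If $a=1$, we are done. Otherwise Noether's inequality gives $m_1+m_2+m_3>a$. Since $h$ is nef, the first three points are not collinear on the generic fiber. The conics through them define a birational morphism $\psi_1$ whose line class $h_1$ satisfies $h\cdot h_1<a$.

Every section of $2h_0-p_1-p_2-p_3$ on $\cC_R$ is the restriction of a quadratic form over $R$. Hence $\psi_1$ is defined at $\xi$ and sends it to $\zeta$. The new points blown up have classes $h_0-p_i-p_j$, so they lie in the smooth locus. We conclude by induction on $a$.
\smallskip

\noindent{\bf Step 2: type (I).} The line bundle $M|_\cC$ has degree at least two, so it has a section whose divisor $D_0$ misses $c$. Lift $D_0$ to $Y_1$ and take the norm as in Proposition \ref{prop-lifting}. By Step 1, property (c) holds at every $\kappa$. So the resulting divisor meets $\cC\times_\fo B_\fo$ only along $D_0\times_\fo B_\fo$. It gives the required section.
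\smallskip

\noindent{\bf Step 3: type (II).} Write $M=F+N$ as in Lemma \ref{lemma-delta}. For any $\kappa$, let $\cY'$ be the successive blowup of $\PP^2_R$ along the sections that extend the points blown up in $Y'$. We have $H^1(\cY',\OO)=0$ and $H^1(\cC_R,iM)=0$ for $i>0$. As in Lemma \ref{lemma-universal}, it follows that
\begin{equation}\label{eq-local}
H^0(\cY',\OO(a\cC_R))\longrightarrow H^0(\cC_R,aM)
\end{equation}
is surjective for all $a>0$.

Suppose that $\delta(N)=1$. By Lemma \ref{lemma-delta} and Step 1, $\cY'$ is defined over a finite extension of $\fo$, independently of $\kappa$. By \eqref{eq-local}, there is a member of $|2\cC|$ over that extension which misses $c$. We conclude as in Step 2.
\smallskip

Suppose that $\delta(N)=0$. The closure of $N$ is then the divisor of a section $\sigma$ of $M-F$ on $\cX$. Since $\psi$ contracts $N$, Step 1 shows that $\sigma|_C\neq0$. Put $a=1$ if $M\cdot F\geq2$, and $a=2$ if $M\cdot F=1$. Then $aM|_\cC$ is globally generated. Moreover, every section of $aM$ on $S_1$ that vanishes on the anticanonical curve $\cC$ is $\sigma^a$ times a section of $aF$. We show that every $x\in H^0(\cC,aM)$ extends to $\cX$.

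Near $\xi$, the line bundle $aM$ is the pullback of $\OO(a\cC_R)$. Indeed, the two agree on the generic fiber, and we scale the isomorphism so that it extends over $\cC_R$. By \eqref{eq-local} and flat base change, $x$ therefore lifts over a neighborhood of each codimension-one point of $B_\fo$. Any two lifts differ by $\sigma^a$ times a rational section of $\OO_{\PP^{n-1}}(a)$.

Let $\cE=f_*\OO(aM)$, and consider the local sections of $\cE$ that agree with these lifts modulo rational multiples of $\sigma^a$. The support of the divisor of $\sigma$ does not contain the full preimage of any hypersurface. So these local sections form a torsor under $\OO(a)$ on the open set $U\subset\PP^{n-1}_\fo$ where they exist.

The set $U$ contains every point outside $b$ that projects to a point of codimension at most one in $B_\fo$. It also contains a neighborhood of $b$. There $\cE$ is locally free and $\sigma^a$ spans a subbundle, and our section of the quotient bundle extends across codimension two. Any other point of codimension at most two is the generic point of a cone whose closure meets $b$. Hence the complement of $U$ has codimension at least three, and
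$$H^1(U,\OO(a))=H^1(\PP^{n-1}_\fo,\OO(a))=0.$$
The torsor therefore has a section, which extends to a section of $aM$ on $\cX$. Its restriction to $\cC$ differs from $x$ by a multiple of $\sigma^a|_\cC$, and the latter is the restriction of $t_0^a\sigma^a$. So $x$ extends to $\cX$, which proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, Algebraic construction of Brieskorn's resolutions, {\em J. Algebra} 29 (1974), 330--348.

\bibitem{BMS} S. Brandhorst, G. Martin and T. Schnieders, The cone conjecture for Enriques surfaces in any characteristic, arXiv:2604.05827.

\bibitem{CP} I. Coskun and A. Prendergast-Smith, Fano manifolds of index $n-1$ and the cone conjecture, {\em Int. Math. Res. Not.} (2014).

\bibitem{FMW} R. Friedman, J. Morgan and E. Witten, Principal $G$-bundles over elliptic curves, {\em Math. Res. Lett.} 5 (1998), 97--118.

\bibitem{HLTU} J. Hausen, A. Laface, A. L. Tironi and L. Ugaglia, On cubic elliptic varieties, arXiv:1305.3340.

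\bibitem{HW} F. Hidaka and K. Watanabe, Normal Gorenstein surfaces with ample anti-canonical divisor, {\em Tokyo J. Math.} 4 (1981), 319--330.

\bibitem{HK} Y. Hu and S. Keel, Mori dream spaces and GIT, {\em Michigan Math. J.} 48 (2000), 331--348.

\bibitem{Kawamata} Y. Kawamata, On the cone of divisors of Calabi--Yau fiber spaces, {\em Internat. J. Math.} 8 (1997), 665--687.

\bibitem{Kollar} J. Koll\'ar, {\em Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{KP} A. Kuznetsov and Yu. Prokhorov, On higher-dimensional del Pezzo varieties, arXiv:2206.01549.

\bibitem{LTU} A. Laface, A. L. Tironi and L. Ugaglia, On del Pezzo elliptic varieties of degree $\leq4$, arXiv:1509.09220.

\bibitem{Lipman} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, {\em Publ. Math. IH\'ES} 36 (1969), 195--279.

\bibitem{Looijenga76} E. Looijenga, Root systems and elliptic curves, {\em Invent. Math.} 38 (1976), 17--32.

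\bibitem{Looijenga14} E. Looijenga, Discrete automorphism groups of convex cones of finite type, {\em Compos. Math.} 150 (2014), 1939--1962.

\bibitem{MM} T. Matsusaka and D. Mumford, Two fundamental theorems on deformations of polarized varieties, {\em Amer. J. Math.} 86 (1964), 668--684.

\bibitem{Morrison} D. Morrison, Compactifications of moduli spaces inspired by mirror symmetry, {\em Ast\'erisque} 218 (1993), 243--271.

\bibitem{OpenAI} OpenAI, Log abundance in characteristic zero, preprint, 2026, github.com/openai/math.

\bibitem{Prendergast} A. Prendergast-Smith, The cone conjecture for some rational elliptic threefolds, arXiv:0910.5888.

\bibitem{SX} I. Stenger and Z. Xie, Cones of divisors on $\PP^3$ blown up at eight very general points, arXiv:2303.12005.

\bibitem{Totaro08} B. Totaro, Hilbert's 14th problem over finite fields and a conjecture on the cone of curves, {\em Compos. Math.} 144 (2008), 1176--1198.

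\bibitem{Totaro10} B. Totaro, The cone conjecture for Calabi--Yau pairs in dimension 2, {\em Duke Math. J.} 154 (2010), 241--263.

\bibitem{Xu24} F. Xu, On the cone conjecture for pairs of large Kodaira dimension, arXiv:2405.20899.

\bibitem{Xu26} F. Xu, On the cone conjecture and boundedness of rationally connected pairs, arXiv:2612.18546.

\end{thebibliography}

\end{document}
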